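\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Central $q$-binomial coefficients and Gauss sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}}
We give a short, self-contained proof of the congruence of Guo and Zeng
\[
\sum_{k=0}^{n-1}(-1)^kq^{-\binom{k+1}{2}}{2k\brack k}_q
\equiv \left(\frac{n}{5}\right) q^{-\lfloor n^4/5\rfloor} \pmod{\Phi_n(q)}.
\]
Earlier proofs depend on Schur's finite Rogers--Ramanujan identities. We show instead, by
pairing two Laurent polynomials written in an orthogonal family, that at a primitive $n$th root
of unity the left-hand side equals $\frac1n\sum_{i,j \bmod n}q^{i^2+ij-j^2+i-j}$. Completing
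the square then gives the result. The same computation yields the congruences of Guo and Zeng
modulo $(1-q^{3^a})/(1-q)$ and $(1-q^{5^a})/(1-q)$.

\section{Introduction}

Several truncated sums of central binomial coefficients reduce to Legendre symbols modulo a
prime $p$. One example, due to Sun and Tauraso \cite{ST}, is
\begin{align}
\sum_{k=0}^{p^a-1}(-1)^k\binom{2k}{k}\equiv\left(\frac{p^a}{5}\right)\pmod p. \label{eq:st}
\end{align}
Following work of Greene \cite{Greene} and Tauraso \cite{Tauraso}, Guo and Zeng
\cite[Theorem 2.1]{GZ} found the $q$-analogue
\begin{align}
\sum_{k=0}^{n-1}(-1)^kq^{-\binom{k+1}{2}}{2k\brack k}_q
\equiv \left(\frac{n}{5}\right) q^{-\lfloor n^4/5\rfloor} \pmod{\Phi_n(q)}. \label{eq:main}
\end{align}
They also showed \cite[Theorem 3.4]{GZ} that, for $a,m\geq1$,
\begin{align}
\sum_{k=0}^{3^am-1}q^k{2k\brack k}_q&\equiv0\pmod{(1-q^{3^a})/(1-q)}, \label{eq:three}\\
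\sum_{k=0}^{5^am-1}(-1)^kq^{-\binom{k+1}{2}}{2k\brack k}_q&\equiv0\pmod{(1-q^{5^a})/(1-q)}.
\label{eq:five}
\end{align}
These congruences are taken in $\mathbb Z[q,q^{-1}]$. We write $\Phi_n(q)$ for the $n$th
cyclotomic polynomial, and
\[
(z;q)_k=\prod_{r=0}^{k-1}(1-zq^r),\qquad
{N\brack k}_q=\frac{(q;q)_N}{(q;q)_k(q;q)_{N-k}}\in\mathbb Z[q],
\]
with ${N\brack k}_q=0$ unless $0\le k\le N$.

The proofs of \eqref{eq:main} known to us turn the sum into a $q$-Fibonacci number and then
quote one of the identities of Schur \cite{Schur},
\begin{align}
\sum_{k\geq0}q^{k^2+\delta k}{N-\delta-k\brack k}_q
=\sum_{j\in\mathbb Z}(-1)^jq^{\frac{j(5j+1-4\delta)}{2}}
{N\brack\lfloor\frac{N+2\delta-5j}{2}\rfloor}_q \qquad(\delta=0,1), \label{eq:schur}
\end{align}
whose limits are the two Rogers--Ramanujan identities. Guo and Zeng take $\delta=0$ and cancel
terms on the right in pairs. The quicker choice is $\delta=1$, for which at most one term
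survives; see Tauraso \cite[Section 6]{Tauraso}, Cigler \cite[Section 1.2]{Cigler} and, for
prime $n$, Pan \cite{Pan}. Such evaluations at roots of unity go back to Schur himself. With
either choice the main work lies in \eqref{eq:schur}, and the answer is then computed separately
for each residue of $n$ modulo $5$.

Our aim is to prove \eqref{eq:main} without \eqref{eq:schur} or any other identity of
Rogers--Ramanujan type. For a primitive $n$th root of unity $\omega$ we show directly that
\begin{align}
\sum_{k=0}^{n-1}(-1)^k\omega^{-\binom{k+1}{2}}{2k\brack k}_\omega
=\frac1n\sum_{i,j=0}^{n-1}\omega^{i^2+ij-j^2+i-j}. \label{eq:key}
\end{align}
The only $q$-series summation needed is an expansion of $y^i$, which is verified by one
telescoping step. Formula \eqref{eq:key} also explains the shape of \eqref{eq:main}: the number
$5$ is the discriminant of $i^2+ij-j^2$, the power of $q$ comes from completing the square, and
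the Legendre symbol is the value of a classical Gauss sum. The only case distinction is whether
$5$ divides $n$. Every ingredient, including the Gauss sum, is proved below.

Section \ref{sec:main} contains the proof of \eqref{eq:main}. In Section \ref{sec:35} we deduce
\eqref{eq:three} and \eqref{eq:five}, and Section \ref{sec:open} raises a question about the method.

\section{A proof of \eqref{eq:main}}\label{sec:main}

Fix $n\geq1$ and a primitive $n$th root of unity $\omega$, and let $S$ be the left-hand side of
\eqref{eq:key}. (For $n=0$ both sides of \eqref{eq:main} are zero.)

\begin{thm}[Guo--Zeng]\label{thm:main}
If $5\mid n$, then $S=0$. If $5\nmid n$, then $S=\left(\frac n5\right)\omega^{-u}$ for every
integer $u$ such that $n\mid 5u+1$.
\end{thm}

When $5\nmid n$ we may take $u=(n^4-1)/5=\lfloor n^4/5\rfloor$, so the theorem gives
\eqref{eq:main}. The choices $u=\lfloor n/5\rfloor$, $\lfloor 3n/5\rfloor$,
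$\lfloor 2n/5\rfloor$, $\lfloor 4n/5\rfloor$ for $n\equiv1,2,3,4\pmod5$, respectively, give the
table of values in \cite[Theorem 2.1]{GZ}.

On Laurent polynomials in $x$ over $\mathbb C$, consider the symmetric bilinear form
\[
\langle f,g\rangle=\frac1n\sum_{i,j=0}^{n-1}\omega^{ij}f(\omega^{-i})\,g(\omega^{-j}).
\]
Put $P_k(x)=(x;\omega)_k(\omega/x;\omega)_k$. As $(\omega;\omega)_k\neq0$ for $k<n$, we can define
\[
f_+(x)=\sum_{k=0}^{n-1}\frac{\omega^k}{(\omega;\omega)_k}P_k(x),\qquad
f_-(x)=\sum_{k=0}^{n-1}\frac{(-1)^k\omega^{-\binom{k+1}{2}}}{(\omega;\omega)_k}P_k(x).
\]
Both sides of \eqref{eq:key} will turn out to be $\langle f_+,f_-\rangle$. We use three lemmas.

\begin{lem}\label{lem:orth}
We have $\langle P_k,P_l\rangle=0$ for $k\neq l$, and
$\langle P_k,P_k\rangle=\omega^{-k}(\omega;\omega)_{2k}$.
\end{lem}

\begin{proof}
By symmetry assume $l\le k$. Summing over $j$ first gives
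$\langle P_k,x^b\rangle=P_k(\omega^{-b})$, which is zero for $-k\le b<k$. Since $P_l$ is a linear
combination of $x^{-l},\dots,x^l$, only a term in $x^k$ can contribute to
$\langle P_k,P_l\rangle$. There is no such term if $l<k$. If $l=k$, its coefficient is
$(-1)^k\omega^{\binom k2}$, and so
\[
\langle P_k,P_k\rangle=(-1)^k\omega^{\binom k2}(\omega^{-k};\omega)_k(\omega^{k+1};\omega)_k
=\omega^{-k}(\omega;\omega)_{2k}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:values}
For $0\le i\le n-1$, we have $f_\pm(\omega^{-i})=\omega^{\pm(i^2+i)}$.
\end{lem}

\begin{proof}
For indeterminates $q$ and $y$, we claim that
\begin{align}
y^i=\sum_{k=0}^{i}\frac{(q^{-i};q)_k}{(q;q)_k}\,q^k(y;q)_k. \label{eq:power}
\end{align}
This is clear for $i=0$. Assume it for $i$, and put $a_k=(q^{-i};q)_k/(q;q)_k$ and $a_{-1}=0$.
Multiplying by $y$ and using $yq^k(y;q)_k=(y;q)_k-(y;q)_{k+1}$, we get
\[
y^{i+1}=\sum_{k=0}^{i+1}(a_k-a_{k-1})(y;q)_k
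=\sum_{k=0}^{i+1}\frac{(q^{-i-1};q)_k}{(q;q)_k}\,q^k(y;q)_k,
\]
which proves the claim.

Since $P_k(\omega^{-i})=0$ for $k>i$, the case $q=\omega$, $y=\omega^{i+1}$ of \eqref{eq:power}
is the assertion for $f_+$. The assertion for $f_-$ is its complex conjugate. Indeed,
$\overline{1-z}=-z^{-1}(1-z)$ when $|z|=1$, whence
\[
\overline{P_k(\omega^{-i})}=\omega^{-k^2}P_k(\omega^{-i}),\qquad
\overline{(\omega;\omega)_k}=(-1)^k\omega^{-\binom{k+1}{2}}(\omega;\omega)_k. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:gauss}
Let $Q(i,j)=i^2+ij-j^2$ and $G=\sum_{i,j=0}^{n-1}\omega^{Q(i,j)}$. If $5\nmid n$, then
$G=\left(\frac n5\right)n$.
\end{lem}

\begin{proof}
All variables run over $\mathbb Z/n\mathbb Z$. Since $Q(j,-i)=-Q(i,j)$, the number $G$ is real. Hence
\[
G^2=\sum_{s,t,i,j}\omega^{Q(i+s,j+t)-Q(i,j)}
=\sum_{s,t}\omega^{Q(s,t)}\sum_{i,j}\omega^{(2s+t)i+(s-2t)j}=n^2,
\]
because $2s+t=s-2t=0$ forces $5t=0$, and so $s=t=0$. Thus $G=\varepsilon n$ with
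$\varepsilon=\pm1$.

To find the sign, write each solution of $x_1+\dots+x_5=0$ uniquely as
\[
(x_1,\dots,x_5)=(i-j,\ i-j+s,\ j+t,\ j,\ -2i-s-t).
\]
Then $x_1x_2+x_2x_3+x_3x_4+x_4x_5+x_5x_1=st-Q(i,j)$, so that
\[
\sum_{x_1+\dots+x_5=0}\omega^{x_1x_2+x_2x_3+x_3x_4+x_4x_5+x_5x_1}=n\overline G=\varepsilon n^2.
\]
The summand is invariant under cyclic shifts. As $5\nmid n$, every orbit other than $\{0\}$ has
five elements. The rational number $(\varepsilon n^2-1)/5$ therefore lies in
$\mathbb Z[\omega]$, so it is an integer. This gives
$\varepsilon\equiv n^2\equiv\left(\frac n5\right)\pmod5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:orth} gives
\[
\langle f_+,f_-\rangle
=\sum_{k=0}^{n-1}(-1)^k\omega^{-\binom{k+1}{2}}
\frac{(\omega;\omega)_{2k}}{(\omega;\omega)_k^2}=S,
\]
while Lemma \ref{lem:values} gives
\[
\langle f_+,f_-\rangle=\frac1n\sum_{i,j=0}^{n-1}\omega^{ij}\,\omega^{i^2+i}\,\omega^{-j^2-j}
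=\frac1n\sum_{i,j \bmod n}\omega^{Q(i,j)+i-j}.
\]
This is \eqref{eq:key}. For any integer $u$, the substitution $(i,j)\mapsto(i+u,j+3u)$ turns it into
\[
S=\frac{\omega^{-u}}{n}\sum_{i,j \bmod n}\omega^{Q(i,j)+(5u+1)(i-j-u)}.
\]
If $5\mid n$, the choice $u=n/5$ gives $S=\omega^{-2n/5}S$, and hence $S=0$. If $n\mid5u+1$, then
$S=\omega^{-u}G/n=\left(\frac n5\right)\omega^{-u}$ by Lemma \ref{lem:gauss}.
\end{proof}

\noindent{\it Remark.} The tools above have been used before for other purposes. Formula
\eqref{eq:power} is the case $c=0$ of the $q$-Chu--Vandermonde sum \cite[(II.6)]{GR}. Lemma
\ref{lem:gauss} is classical, and the use of cyclic shifts is in the spirit of Lebesgue's proof
of quadratic reciprocity \cite{Lebesgue}. After a change of variable and a rescaling, the $P_k$
are Habiro's polynomials, and $f_\pm$ are truncations of his twist element and its inverse
\cite[Sections 3.5 and 4.1]{Habiro02}. Lemma \ref{lem:orth} is a variant of his orthogonality
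relation for the Hopf pairing \cite{Habiro08}. The idea of looking for \eqref{eq:key} also came
from topology. Zero surgery on the figure-eight knot is a torus bundle, and its quantum
invariants can be written both as sums of $q$-binomial coefficients (see \cite{BH}) and as Gauss
sums \cite{Jeffrey}. We have not seen these tools applied to \eqref{eq:main}.

\section{Congruences for sums of length $3^am$ and $5^am$}\label{sec:35}

Here we keep the notation of Section \ref{sec:main}. The sum in \eqref{eq:three} arises from
pairing $f_+$ with itself, so no further identity is required.

\begin{thm}[Guo--Zeng]
The congruences \eqref{eq:three} and \eqref{eq:five} hold for all $a,m\geq1$.
\end{thm}

\begin{proof}
Evaluating $\langle f_+,f_+\rangle$ by Lemma \ref{lem:orth} and by Lemma \ref{lem:values}, we find
\begin{align}
\sum_{k=0}^{n-1}\omega^k{2k\brack k}_\omega
=\frac1n\sum_{i,j \bmod n}\omega^{i^2+ij+j^2+i+j}. \label{eq:key3}
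\end{align}
If $3\mid n$, adding $n/3$ to both $i$ and $j$ multiplies every term on the right by
$\omega^{2n/3}\neq1$. Hence the sum \eqref{eq:key3} vanishes in this case.

Now let $p=3$ or $5$. The roots of $(1-q^{p^a})/(1-q)$ are simple, and each is a primitive $n$th
root of unity $\omega$ for some $n$ with $p\mid n$ and $n\mid p^a$. Let $t_k$ be the value at
$q=\omega$ of the $k$th summand in \eqref{eq:three} if $p=3$, and in \eqref{eq:five} if $p=5$.
By the previous paragraph and Theorem \ref{thm:main}, we have $t_0+\dots+t_{n-1}=0$. The relation
\[
(1-q^k)^2{2k\brack k}_q=(1-q^{2k-1})(1-q^{2k}){2k-2\brack k-1}_q
\]
shows that $t_k=\rho_kt_{k-1}$ whenever $n\nmid k$, with a factor $\rho_k$ depending only on $k$
modulo $n$. Since $t_0=1$, it follows that $t_{rn+k}=t_{rn}t_k$ for $r\geq0$ and $0\le k<n$.
Therefore
\[
\sum_{k=0}^{p^am-1}t_k=\sum_{r=0}^{p^am/n-1}t_{rn}\sum_{k=0}^{n-1}t_k=0.
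\]
Thus the sum vanishes at every root of the monic polynomial $(1-q^{p^a})/(1-q)$, and is
divisible by it.
\end{proof}

\section{An open problem}\label{sec:open}

Liu and Petrov \cite{LP} have determined $\sum_{k=0}^{n-1}q^k{2k\brack k}_q$ modulo
$\Phi_n(q)^2$. Our argument uses only values at roots of unity, so it does not reach this modulus.

\begin{prob}
Can the Gauss sum formulas \eqref{eq:key} and \eqref{eq:key3} be refined to congruences modulo
$\Phi_n(q)^2${\rm?}
\end{prob}

\end{document}
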